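# The price of zero error on the binary adder channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $C_0(T)$ and $C(T)$ be the zero-error and Shannon sum capacities of the $T$-user binary adder channel. For $T\ge3$, the best known upper bound on $C_0(T)$ has been $C(T)$ itself. We prove that $C_0(T)<C(T)$ for every $T\ge2$, with a gap bounded below by an absolute constant. Together with known constructions, this shows that $C(T)-C_0(T)=\Theta(1)$. For two users, which is Lindström's unique-sum problem, we lower the record upper bound from $1.48007$ to $1.4602$.

## 1. Introduction

Nonempty sets $A_1,\dots,A_T\subseteq\{0,1\}^n$ form a *uniquely decodable* (UD) code if the integer sums $a_1+\dots+a_T$, with $a_j\in A_j$, are all distinct. The sum rate of the code is $\frac1n\sum_j\log_2|A_j|$. The zero-error sum capacity $C_0(T)$ is the supremum of this rate over all UD codes of all lengths.

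If a vanishing average error probability is allowed, the sum capacity is the binomial entropy
$$C(T)=-\sum_{k=0}^T2^{-T}\binom Tk\log_2\Big(2^{-T}\binom Tk\Big).$$
The bound $C_0(T)\le C(T)$ goes back to Lindström [10] and Liao [9]. The basic question is whether it is tight, either for a given $T$ or up to $o(1)$ as $T\to\infty$.

### Previous results

* **Two users.** The bound $C_0(2)\le3/2$ stood from 1969 until 2026, when Zhang [15] lowered it to about $1.4884$. The current records, due to Yu [14], are $1.31863<C_0(2)<1.48007$.
* **Three or more users.** The best known upper bound is still $C(T)$; see Balogh, Nguyen, Östergård, White and Wigal [2]. For example, their table gives $1.5395\le C_0(3)\le1.8113$.
* **Constructions for general $T$.** The codes of Hughes and Cooper [8] come within about $0.547$ bits of $C(T)$.

### New results

**Theorem 1.** For every $T\ge2$,
$$C_0(T)\le C(T)-10^{-4}.$$
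For $T\ge1000$, we have $C_0(T)\le C(T)-10^{-2}$.

Thus the entropy bound is never tight, even asymptotically, and $C(T)-C_0(T)$ lies between two positive absolute constants.

**Theorem 2.** $C_0(2)<1.4602$ and $C_0(3)<1.805$.

We do not determine the exact value of $C_0(T)$.

### Method

Our method loosely resembles the argument by which Fan, Gu, Hachimori and Miao [5] bound signature codes, where all users share one codebook. They split the coordinates into two blocks and view codewords as edges of a bipartite graph, in which a short cycle would give two equal sums. The gain comes from counting only atypical tuples of codewords, those that agree on a block, because such tuples have few possible signed sums.

With separate codebooks, exact agreement on a block may never occur. We use a *coupling* that makes different users' codewords agree more often than usual, and we pay for the coupling in mutual information. For two users this is an entropy form of van Tilborg's counting bound [12]. That bound was previously combined with isoperimetric inequalities to treat very unbalanced codes [1, 13].

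The main work is to construct cheap couplings for arbitrary codebooks. We give two constructions.

1. The first reveals one codeword from left to right and the other from right to left. It is a discrete analogue of the time-reversed martingale coupling of Courtade, Fathi and Mikulincer [3].
2. The second correlates the channel output with a Gaussian vector. An output of nearly maximal entropy is close to a linear function of that vector. On the other hand, at most a $2/\pi$ fraction of the variance of a binary input can be linear in it. This discrepancy forces correlations between different users.

## 2. Unique decodability under couplings

From now on the input alphabet is $\{\pm1\}$, which does not affect unique decodability. Entropy $H$, mutual information $I$ and the binary entropy function $h$ are in nats. Put $h_2=h/\ln2$ and $H_T=C(T)\ln2$. A random vector $X$ is *symmetric* if $X$ and $-X$ have the same law. We often use Gibbs' inequality: $H(W)\le-\mathbb E\ln\mu(W)$ for any probability mass function $\mu$.

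Fix $T\ge2$ and any $r<C_0(T)\ln2$, and put
$$\varepsilon=H_T-r.$$
We prove bounds that are uniform in $r$. The theorems follow by letting $r\uparrow C_0(T)\ln2$.

**Lemma 3.** There are $n$ and independent symmetric random vectors $X^1,\dots,X^T\in\{\pm1\}^n$ such that every coupling $(\tilde X^1,\dots,\tilde X^T)$ of their laws satisfies
$$nr\le H\Big(\sum_j\tilde X^j\Big)+D,\qquad D:=\sum_jH(\tilde X^j)-H(\tilde X^1,\dots,\tilde X^T).\tag{1}$$

*Proof.* Cartesian powers preserve unique decodability and rate. Hence there is a UD code with $\sum_j\ln|A_j|\ge nr+T\ln2$.

Unique decodability says that $d_1+\dots+d_T=0$ with $d_j\in A_j-A_j$ forces every $d_j=0$. This condition is unchanged when any $A_j$ is replaced by $-A_j$. So the sum map on $\prod_j(A_j\cup-A_j)$ is at most $2^T$-to-one.

Let $X^j$ be uniform on $A_j\cup-A_j$. Then $\sum_jH(X^j)\ge nr+T\ln2$, while every coupling satisfies $H(\tilde X^1,\dots,\tilde X^T)\le H(\sum_j\tilde X^j)+T\ln2$. ∎

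Fix these vectors and write $Z=\sum_jX^j$. The independent coupling has $D=0$, so
$$\sum_jH(X^j)\ge H(Z)\ge nr.\tag{2}$$

Let $M\sim\mathrm{Bin}(T-2,\frac12)$ and define
$$\theta_T=\tfrac12\,\mathbb E\ln\Big(1+\frac1{M+1}\Big).$$
Then $\theta_3=\frac14\ln3$. In general, Jensen's inequality gives $\theta_T\ge\frac12\ln(1+2/T)$.

**Lemma 4.** For $j\ne k$, every coupling $(X,Y)$ of the laws of $X^j$ and $X^k$ satisfies
$$n\varepsilon\ge\theta_T\,\mathbb E\langle X,Y\rangle-I(X;Y).$$

*Proof.* Let $\beta(m)=2^{-T}\binom Tm$. For signs $x,y$, put
$$g(x,y)=-\mathbb E\ln\beta\Big(M+1+\frac{x+y}2\Big).$$
Since $M$ and $T-2-M$ have the same law, $g$ depends only on $xy$. Its average over uniform signs is $H_T$, and
$$g(1,1)-g(1,-1)=\mathbb E\ln\frac{M+2}{T-1-M}=2\theta_T.$$
Thus $g(x,y)=H_T+\theta_Txy$.

Give users $j,k$ the words $X,-Y$, and give all other users fresh independent words. This coupling has $D=I(X;Y)$. In each coordinate, the number of $+1$ entries among the other users has the law of $M$ and is independent of $(X,Y)$. Subadditivity and Gibbs' inequality bound the entropy of the sum by $nH_T-\theta_T\mathbb E\langle X,Y\rangle$. Now apply (1). ∎

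## 3. Coupling in opposite orders

For $0\le d\le p\le\frac12$, define
$$J(p,d)=h(p)-\tfrac12h(p+d)-\tfrac12h(p-d).$$

**Proposition 5.** Let $P,Q$ be symmetric laws on $\{\pm1\}^n$ with
$$H(P)+H(Q)\ge n(\ln2+h(p)).$$
For every $\theta>0$ and $0\le d\le p$, there is a coupling $(X,Y)$ of $P,Q$ such that
$$\theta\,\mathbb E\langle X,Y\rangle-I(X;Y)\ge n\big(2\theta d-J(p,d)\big).$$

*Proof.* **Step 1: the coupling.** Factor the two laws in opposite orders:
$$P(x)=\prod_ip_i(x_i\mid x_{<i}),\qquad Q(y)=\prod_iq_i(y_i\mid y_{>i}).$$
Conditional laws on null events are chosen arbitrarily. For each $i,x_{<i},y_{>i}$, let $\pi_i(\cdot,\cdot\mid x_{<i},y_{>i})$ be any coupling of $p_i(\cdot\mid x_{<i})$ and $q_i(\cdot\mid y_{>i})$. Set
$$\nu(x,y)=\prod_{i=1}^n\pi_i(x_i,y_i\mid x_{<i},y_{>i}).$$

Only the first factor involves $y_1$. Summing over $y_1$ turns that factor into $p_1(x_1)$. After this, only the second factor involves $y_2$, and so on. Hence $\sum_y\nu(x,y)=P(x)$. Summing over $x_n,x_{n-1},\dots$ in the same way gives $\sum_x\nu(x,y)=Q(y)$. So $\nu$ is a coupling of $P$ and $Q$.

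If we sum only over $y_1,\dots,y_{i-1}$ and then over $x_n,\dots,x_{i+1}$, we obtain
$$\nu(x_{\le i},y_{\ge i})=P(x_{<i})\,Q(y_{>i})\,\pi_i(x_i,y_i\mid x_{<i},y_{>i}).\tag{3}$$
Thus, under $\nu$, the vectors $X_{<i}$ and $Y_{>i}$ are independent, and given both, $(X_i,Y_i)$ has law $\pi_i$. In particular, the conditional means
$$a_i=\mathbb E[X_i\mid X_{<i}],\qquad b_i=\mathbb E[Y_i\mid Y_{>i}]$$
are independent. They are symmetric because $P$ and $Q$ are, so $\mathbb E\,a_ib_i=0$.

Write $\mathrm{Cov}(\pi)$ and $I(\pi)$ for the covariance and mutual information of a pair of signs with law $\pi$. By (3) and the product formula for $\nu(x,y)/(P(x)Q(y))$,
$$\mathbb E\langle X,Y\rangle=\sum_i\mathbb E\,\mathrm{Cov}(\pi_i),\qquad I(X;Y)=\sum_i\mathbb E\,I(\pi_i).$$
Let $F(a,b)$ be the maximum of $\theta\,\mathrm{Cov}(\pi)-I(\pi)$ over all laws $\pi$ of two signs with means $a,b$. Choosing every $\pi_i$ optimally gives
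$$\theta\,\mathbb E\langle X,Y\rangle-I(X;Y)=\sum_i\mathbb E\,F(a_i,b_i).\tag{4}$$

**Step 2: one coordinate.** Put $v=(1-a^2)(1-b^2)$ and
$$k_v(z)=z-\sqrt{z^2-v},\qquad \Phi(v)=\int_0^\theta k_v(\coth2t)\,dt.$$
The function $\Phi$ is increasing and convex on $[0,1]$, since its integrand is increasing and convex in $v$. We claim that
$$\tfrac12\big(F(a,b)+F(a,-b)\big)\ge\Phi(v),\qquad F(0,b)=\Phi(1-b^2).\tag{5}$$

If one sign is deterministic, then $F=0=\Phi(0)$. So assume $v>0$. The couplings are parametrized by their covariance $\kappa$:
$$\pi(x,y)=\tfrac14\big((1+ax)(1+by)+\kappa xy\big).$$
The function $I(\pi)$ is strictly convex in $\kappa$ and vanishes at $0$. Its derivative is
$$\frac14\ln\frac{\pi_{++}\pi_{--}}{\pi_{+-}\pi_{-+}}
=\frac14\ln\frac{v+2ab\kappa+\kappa^2+2\kappa}{v+2ab\kappa+\kappa^2-2\kappa},$$
which runs from $-\infty$ to $\infty$ over the feasible interval. For $t>0$, the maximizer $\kappa(t)>0$ of $t\kappa-I(\pi)$ therefore solves
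$$\kappa^2-2(\coth2t-ab)\kappa+v=0.$$
The roots have product $v$, and $\kappa(t)\le\sqrt v$ by Cauchy–Schwarz. So $\kappa(t)$ is the smaller root, $k_v(\coth2t-ab)$. The maximum value has derivative $\kappa(t)$ in $t$, and hence
$$F(a,b)=\int_0^\theta k_v(\coth2t-ab)\,dt.$$
The function $k_v$ is convex on $[\sqrt v,\infty)$, and $\coth2t-|ab|>1-|ab|\ge\sqrt v$. This proves (5).

**Step 3: from variance to entropy.** Define $V:[0,\ln2]\to[0,1]$ by
$$V(x)=1-a^2\quad\text{when}\quad x=h\Big(\frac{1-a}2\Big),\ 0\le a\le1.$$
Since $dx/da=-\operatorname{artanh}a$,
$$V'(x)=\frac{2a}{\operatorname{artanh}a},\qquad 
\frac{V(x)}{V'(x)}=\frac12-\sum_{k\ge1}\frac{a^{2k}}{4k^2-1}.$$
Both expressions decrease in $a$, so both increase in $x$. Thus $V$ is increasing, convex and log-concave.

Extend $V$ by zero to negative arguments. It remains convex and nondecreasing. Log-concavity and $V(\ln2)=1$ give
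$$V(x)V(y)\ge V(x+y-\ln2)\qquad(0\le x,y\le\ln2).$$

Put $\eta_i=h(\frac{1-a_i}2)+h(\frac{1-b_i}2)-\ln2$. By the chain rule and the hypothesis, $\frac1n\sum_i\mathbb E\eta_i\ge h(p)$. The pairs $(a_i,b_i)$ and $(a_i,-b_i)$ have the same law. So (5) and Jensen's inequality for the convex nondecreasing function $\Phi\circ V$ give
$$\frac1n\sum_i\mathbb EF(a_i,b_i)\ge\frac1n\sum_i\mathbb E\,\Phi(V(\eta_i))\ge\Phi(V(h(p)))=F(0,1-2p).$$

Finally, take a uniform sign $x$ and a sign $y$ with $\Pr(y=-1\mid x)=p-dx$. This pair has covariance $2d$ and mutual information $J(p,d)$. Hence $F(0,1-2p)\ge2\theta d-J(p,d)$, and (4) completes the proof. ∎

### Proof of Theorem 2

**Two users.** Take $p=0.0972$, $d=0.07$ and $\delta=\frac12-d=0.43$. We use the values
$$h_2(0.0972)<0.46006,\qquad h_2(0.43)<0.98582,$$
$$h_2(0.1672)>0.65125,\qquad h_2(0.0272)>0.18014.$$
If $r\le\ln2+h(p)$, then $r/\ln2<1.46006$.

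Otherwise, by (2), Proposition 5 applies to the laws of $X^1,X^2$. Use it with $\theta=\frac12\ln\frac{2(1-\delta)}\delta$ to obtain $(X,Y)$. Let $\mu(0)=1-\delta$ and $\mu(\pm2)=\delta/2$. For signs $x,y$,
$$-\ln\mu(x-y)=h(\delta)+\delta\ln2-\theta(xy-2d).$$
Apply (1) to $(X,-Y)$ and use Gibbs' inequality in each coordinate. This gives
$$\begin{aligned}
r&\le h(\delta)+\delta\ln2+2\theta d-\tfrac1n\big(\theta\,\mathbb E\langle X,Y\rangle-I(X;Y)\big)\\
&\le h(\delta)+\delta\ln2+J(p,d).
\end{aligned}$$
In both cases,
$$r/\ln2\le0.98582+0.43+0.46006-\tfrac12(0.65125+0.18014)=1.460185.$$

**Three users.** Take $p=0.0316$ and $d=0.0156$. Here
$$h_2(0.0316)<0.20236,\qquad h_2(0.0472)>0.27437,\qquad h_2(0.016)>0.11834,$$
so $J(p,d)/\ln2<0.00601$. If $\frac23r\le\ln2+h(p)$, then $r/\ln2<1.804$.

Otherwise, by (2), some two users satisfy the hypothesis of Proposition 5. Applying it with $\theta=\theta_3$ and using Lemma 4, we get
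$$\varepsilon/\ln2\ge\tfrac d2\log_23-0.00601>0.00635.$$
Since $C(3)=3-\frac34\log_23<1.81128$, in both cases $r/\ln2\le1.80493$. ∎

## 4. Entropy forces correlation with a Gaussian

For $u>0$, put
$$\xi(u)=2\sum_{m\ge1}e^{-\pi^2m^2u/2}.$$
The following estimate is standard; compare [11].

**Lemma 6.** If $W$ takes finitely many values in a coset of $2\mathbb Z$, then for every $u>0$,
$$H(W)\le\frac{\operatorname{Var}W}{2u}+\frac12\ln\frac{\pi u}2+\xi(u).$$

*Proof.* Apply Gibbs' inequality with weights proportional to $e^{-(w-\mathbb EW)^2/(2u)}$ on the coset. By Poisson summation, these weights sum to at most $\sqrt{\pi u/2}\,(1+\xi(u))$. ∎

The next proof builds a Gaussian vector from a noisy observation process, in the spirit of stochastic localization [4].

**Lemma 7.** Let $Z$ take finitely many values in a coset of $2\mathbb Z^n$. Suppose that
$$N:=\frac2{\pi e}\,e^{2H(Z)/n}>\frac12.$$
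Then $Z$ can be coupled with a standard Gaussian vector $G\in\mathbb R^n$ so that
$$\mathbb E\langle Z,G\rangle\ge n\sqrt{N-\tfrac12}.$$

*Proof.* Let $(W_s)$ be a standard Brownian motion in $\mathbb R^n$, independent of $Z$. Put
$$U_s=sZ+W_s,\qquad m_s=\mathbb E[Z\mid (U_t)_{t\le s}]=\mathbb E[Z\mid U_s],\qquad v(s)=\tfrac1n\mathbb E|Z-m_s|^2.$$
We use two classical facts.

* The innovations theorem [6]: $B_s=U_s-\int_0^sm_t\,dt$ is a standard Brownian motion.
* The I-MMSE identity [7]: $y(s)=\frac2nH(Z\mid U_s)$ satisfies $y'(s)=-v(s)$.

Since $Z$ has finite support, $y(s)\to0$ as $s\to\infty$. The function $v$ is bounded, and its integral is $2H(Z)/n\in(0,\infty)$. Define
$$\tau^2=\int_0^\infty v(s)^2\,ds,\qquad G=\frac1\tau\int_0^\infty v(s)\,dB_s.$$
The integrand is deterministic, so $G$ is standard Gaussian. Since $dB_s=(Z-m_s)\,ds+dW_s$ and $W$ is independent of $Z$,
$$\mathbb E\langle Z,G\rangle=\frac1\tau\int_0^\infty v(s)\,\mathbb E\langle Z,Z-m_s\rangle\,ds=n\tau.$$

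It remains to bound $\tau$. Put $u(s)=\frac2{\pi e}e^{y(s)}$. Then $u'=-uv$, and $u$ decreases from $N$ to $2/(\pi e)$. Apply Lemma 6 with parameter $u(s)$ to each coordinate of $Z$, conditionally on $U_s$. Averaging and using subadditivity gives
$$\frac y2\le\frac v{2u}+\frac{y-1}2+\xi(u).$$
Thus $v\ge u(1-2\xi(u))$. Multiplying by $v\ge0$ gives $v^2\ge-u'(1-2\xi(u))$. Therefore
$$\tau^2\ge\int_{2/(\pi e)}^N(1-2\xi(u))\,du
\ge N-\frac2{\pi e}-\frac8{\pi^2}\sum_{m\ge1}\frac{e^{-\pi m^2/e}}{m^2}.$$
The last sum is less than $0.318$. So $\tau^2\ge N-0.235-0.258>N-\frac12$. ∎

We also need to compare the binomial entropy with its Gaussian approximation.

**Lemma 8.** Let $\Delta_T=\frac12\ln\frac{\pi eT}2-H_T$. Then $\Delta_T\le\dfrac2{3T(T+1)}$.

*Proof.* Let $S_m$ be a sum of $m$ independent uniform signs. The mutual information between $S_m$ and its last summand is $H_m-H_{m-1}$. Given $S_m$, that summand has mean $S_m/m$. Hence $H_m-H_{m-1}=\mathbb E\,\varphi(S_m/m)$, where
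$$\varphi(x)=\ln2-h\Big(\frac{1-x}2\Big)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}\le\frac{x^2}2+\frac{x^4}{12}+\frac{x^6}9.$$
The inequality holds on $[-1,1]$ because $\ln2-\frac7{12}<\frac19$. Using $\mathbb ES_m^2=m$, $\mathbb ES_m^4=3m^2-2m$ and $\mathbb ES_m^6\le15m^3$, we get
$$H_m-H_{m-1}\le\frac1{2m}+\frac1{4m^2}+\frac3{2m^3}.$$
Also $\frac12\ln\frac m{m-1}\ge\frac1{2m}+\frac1{4m^2}+\frac1{6m^3}$. Subtracting,
$$\Delta_{m-1}-\Delta_m\le\frac4{3m^3}\le\frac23\Big(\frac1{(m-1)m}-\frac1{m(m+1)}\Big).$$
Sum over $m>T$ and use the standard asymptotic $\Delta_m\to0$. ∎

## 5. Proof of Theorem 1

Theorem 2 covers $T=2,3$, so let $T\ge4$. Put
$$\gamma=\varepsilon+\Delta_T=\tfrac12\ln\tfrac{\pi eT}2-r.$$
If $\gamma>0.05$, then $\varepsilon>0.05-\frac1{30}>0.01\ln2$ by Lemma 8, and we are done. So assume $\gamma\le0.05$.

### Two correlated copies of the code

By (2), the quantity $N$ of Lemma 7 for $Z=\sum_jX^j$ satisfies
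$$N\ge Te^{-2\gamma}\ge T(1-2\gamma)>\tfrac12.$$
Take $G$ from that lemma, jointly distributed with $\mathbf X=(X^1,\dots,X^T)$. Multiplying $(\mathbf X,G)$ by one independent uniform sign preserves both marginal laws and $\mathbb E\langle Z,G\rangle$. We may therefore assume that the functions
$$f_j(g)=\mathbb E[X^j\mid G=g]\in[-1,1]^n$$
are odd. Put $f=\sum_jf_j$.

Fix $0<\rho<1$. Let $G'=\rho G+\sqrt{1-\rho^2}\,G''$, where $G''$ is a fresh standard Gaussian vector. Using fresh randomness, draw $\mathbf Y=(Y^1,\dots,Y^T)$ from the conditional law of $\mathbf X$ given $G=g$, evaluated at $g=G'$.

Then $\mathbf Y$ has the same law as $\mathbf X$. In particular, its $T$ components are independent. By data processing,
$$I(\mathbf X;\mathbf Y)\le I(G;G')=nL,\qquad L:=-\tfrac12\ln(1-\rho^2).\tag{6}$$

**Claim.** We have
$$\sum_{j\ne k}\mathbb E\langle X^j,Y^k\rangle\ge nTK,\qquad 
K:=\rho\Big(1-2\gamma-\frac1{2T}-\frac2\pi\Big)-\Big(1-\frac2\pi\Big)\rho^3.\tag{7}$$

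*Proof.* For a square-integrable scalar or vector function $\phi$, let $w_\ell(\phi)$ be the squared norm of its degree-$\ell$ Hermite component. Then
$$\mathbb E\langle\phi(G),\phi(G')\rangle=\sum_{\ell\ge0}\rho^\ell w_\ell(\phi).$$
By Cauchy–Schwarz applied to the diagonal entries, and by Lemma 7,
$$w_1(f)=\|\mathbb E\,ZG^{\mathsf T}\|_{\mathrm{HS}}^2\ge\tfrac1n(\mathbb E\langle Z,G\rangle)^2\ge n(N-\tfrac12).$$
Hence
$$\sum_{j,k}\mathbb E\langle X^j,Y^k\rangle=\mathbb E\langle f(G),f(G')\rangle\ge\rho n(N-\tfrac12).$$

Now let $\phi$ be a single coordinate of some $f_j$. It is odd and bounded by $1$. So $w_0(\phi)=w_2(\phi)=0$ and $\sum_\ell w_\ell(\phi)\le1$. Moreover,
$$w_1(\phi)=\sup_{|z|=1}\big(\mathbb E\,\phi(G)\langle z,G\rangle\big)^2\le(\mathbb E|G_1|)^2=\frac2\pi.$$
Summing over coordinates gives
$$\mathbb E\langle X^j,Y^j\rangle\le n\Big(\frac2\pi\rho+\Big(1-\frac2\pi\Big)\rho^3\Big).$$
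Subtracting these $T$ diagonal terms proves (7). ∎

Below we use the fact that, for independent $U,U'$ and any $W$,
$$I(U;W)+I(U';W)\le I(U,U';W).\tag{8}$$

### The case $T\ge12$

For $S\subseteq\{1,\dots,T\}$, give user $j$ the word $X^j$ if $j\in S$, and the word $-Y^j$ otherwise. This is a coupling of the original laws. Call its sum $Z_S$.

The words within each group are independent and have mean zero. So the cost $D$ in (1) equals $D_S=I(\mathbf X^S;\mathbf Y^{S^c})$, where superscripts denote subtuples, and
$$\mathbb E|Z_S|^2=nT-2\sum_{j\in S,\ k\notin S}\mathbb E\langle X^j,Y^k\rangle.$$
By (1) and Lemma 6 with $u=T$,
$$r\le\frac{\mathbb E|Z_S|^2}{2nT}+\frac12\ln\frac{\pi T}2+\xi(T)+\frac{D_S}n.$$

Average this inequality over all $S$. By (7), the average of $\mathbb E|Z_S|^2$ is at most $nT(1-K/2)$. By (6) and (8),
$$D_S+D_{S^c}\le I(\mathbf X^S;\mathbf Y)+I(\mathbf X^{S^c};\mathbf Y)\le nL,$$
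so the average of $D_S$ is at most $nL/2$. Consequently,
$$\gamma\ge\frac K4-\frac L2-\xi(T).\tag{9}$$

Take $\rho=0.15$. Then $L<0.01138$, $(1-2/\pi)\rho^3<0.00123$ and $\xi(T)<10^{-20}$.

If $\gamma\le0.005$, then $K>0.15\cdot0.311-0.00123>0.0454$. In that case (9) gives $\gamma>0.0056$, a contradiction. So $\gamma>0.005$, and Lemma 8 yields
$$\varepsilon>0.005-\tfrac1{234}>10^{-4}\ln2.$$

If $T\ge1000$ and $\gamma\le0.007$, then $K>0.15\cdot0.3488-0.00123>0.051$. Now (9) gives $\gamma>0.00705$, again a contradiction. Hence, for $T\ge1000$,
$$\varepsilon>0.007-10^{-6}>10^{-2}\ln2.$$

### The case $4\le T\le11$

Applying (8) in each argument, and then (6), gives $\sum_{j,k}I(X^j;Y^k)\le nL$. Apply Lemma 4 to $(X^j,Y^k)$ and sum over ordered pairs $j\ne k$. By (7),
$$T(T-1)\,\varepsilon\ge T\theta_TK-L.\tag{10}$$
Here $T\theta_T\ge\frac T2\ln(1+\frac2T)\ge2\ln\frac32>0.81$.

Suppose that $\varepsilon\le10^{-4}\ln2$. Then $\gamma<0.0335$ by Lemma 8. With $\rho=0.12$ we have $L<0.00726$ and
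$$K>0.12\cdot0.171-0.00063>0.0198.$$
So (10) gives
$$\varepsilon>\frac{0.81\cdot0.0198-0.00726}{110}>7.9\cdot10^{-5}>10^{-4}\ln2,$$
a contradiction. This completes the proof of Theorem 1. ∎

## 6. Two consequences

**The gap has constant order.** The upper bound on the gap is due to [8]. For completeness, here is a short version of the standard recursive construction, with a weaker constant.

Given a UD code $A_1,\dots,A_T\subseteq\{0,1\}^n$, form the $2T+1$ codebooks
$$\{(a,a):a\in A_j\},\qquad\{(b,\mathbf 1-b):b\in A_j\}\quad(1\le j\le T),\qquad\{(w,\mathbf 0):w\in\{0,1\}^n\}.$$
Adding the two halves of the output gives $2\sum_ja_j+w+T\mathbf 1$. This determines $w$ by parity, and then $\sum_ja_j$. The first half then determines $\sum_jb_j$. So the new code is UD, and
$$C_0(2T+1)\ge C_0(T)+\tfrac12.$$
Since $C_0(1)=1$ and $C_0$ is nondecreasing, $C_0(T)\ge\frac12\log_2T$. Lemma 6 with $u=T$ gives $C(T)\le\frac12\log_2T+1.05$ for $T\ge2$. With Theorem 1,
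$$10^{-4}\le C(T)-C_0(T)\le1.05\qquad\text{for every }T\ge2.$$

**Signature codes and $B_t$ codes.** Splitting a binary $B_t$ code into $t$ nearly equal parts gives a UD code, and every $t$-signature code is a $B_t$ code [5]. Both kinds of code therefore have asymptotic rate at most $(C(t)-10^{-4})/t$. This strictly improves the bound $C(t)/t$ used in [5] for $t\ge11$.
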